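\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide,enumerate}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\pu}{\mathbb{P}^1}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dev}{\mathsf{dev}}
\newcommand{\hol}{\mathsf{hol}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\eu}{eu}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title[Lyapunov exponent and degree]{Lyapunov exponent and degree of a projective structure: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deroin and Dujardin proved that the Lyapunov exponent $\chi$ of a parabolic projective structure on a Riemann surface of finite type and the density $\delta$ of the fibers of its developing map satisfy $\chi=\frac12+2\pi\delta$. We give a short proof, by applying Jensen's formula to the solutions of the Schwarzian differential equation. The existence of both invariants is obtained along the way. The argument uses no foliation, harmonic current or compactification, and the cusps only enter through two elementary estimates.
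\end{abstract}

\maketitle

\section*{Introduction}

The aim of this note is to give a direct proof of the main theorem of Deroin and Dujardin \cite{DD}. This theorem compares two numbers attached to a complex projective structure: one measures the growth of the holonomy, and the other counts preimages under the developing map. We begin by recalling their definitions.

\subsection{Parabolic $\pu$-structures}
Let $X$ be a Riemann surface of finite type with Euler characteristic $\eu(X)<0$, endowed with its hyperbolic metric of curvature $-1$. We fix a point $\star\in X$ and a universal covering $\dd\to X$ sending $0$ to $\star$. A {\em projective structure} $\sigma$ on $X$ is given by a locally injective holomorphic map $\dev:\dd\to\pu$ and a representation $\hol$ of the deck group into $\mathrm{PSL}(2,\cc)$ such that $\dev\circ\gamma=\hol(\gamma)\circ\dev$. The pair is defined up to a M\"obius change of coordinate on $\pu$ (see \cite{dumas}).

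The structure is {\em parabolic} if every puncture has a neighborhood projectively isomorphic to the quotient of the upper half plane $\hh$ by $\tau\mapsto\tau+1$. In other words, the branches of $\log\zeta$ are projective charts for some holomorphic coordinate $\zeta$ centered at the puncture. The condition is empty when $X$ is compact.

\subsection{The degree}
Write $B(x,R)$ for the hyperbolic ball in $\dd$ and $\vol(R)=2\pi(\cosh R-1)$ for its area. Take points $x_n\in\dd$ lying above a compact subset of $X$, radii $R_n\to\infty$ and arbitrary points $z_n\in\pu$, and set
\begin{equation}\label{eq:delta}
\delta(\sigma)=\lim_{n\to\infty}\frac{\#\big(B(x_n,R_n)\cap\dev^{-1}(z_n)\big)}{\vol(R_n)}.
\end{equation}
The {\em degree} of $\sigma$ is $\deg(\sigma)=\vol(X)\,\delta(\sigma)$.

\subsection{The Lyapunov exponent}
Let $\omega$ be a Brownian path on $X$ starting at $\star$, the generator being the hyperbolic Laplacian $\Delta$. Close up $\omega|_{[0,t]}$ by a shortest geodesic from $\omega(t)$ to $\star$, and call the resulting loop $\widetilde\omega_t$. The {\em Lyapunov exponent} of $\sigma$ is
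\begin{equation}\label{eq:chi}
\chi(\sigma)=\lim_{t\to\infty}\frac1t\log\norm{\hol(\widetilde\omega_t)},
\end{equation}
where $\norm{\cdot}$ is any matrix norm, evaluated on a lift to $\mathrm{SL}(2,\cc)$.

\subsection{The main result}
We do not assume that these limits exist: this is part of what we prove.

\begin{theo}[Deroin--Dujardin]\label{theo:main}
Let $\sigma$ be a parabolic projective structure on a hyperbolic Riemann surface $X$ of finite type. The limit \eqref{eq:delta} exists and is independent of all choices, the limit \eqref{eq:chi} exists and is constant almost surely, and
\[
\chi(\sigma)=\frac12+2\pi\delta(\sigma)=\frac12+\frac{\deg(\sigma)}{\abs{\eu(X)}}.
\]
\end{theo}

In \cite{DD} both invariants are expressed as intersection numbers with a harmonic current on the foliated $\pu$-bundle defined by $\hol$. When there are cusps, the foliation is compactified and an index is computed at its singularities. The existence of $\chi$ is taken from \cite{DD0}, and that of $\delta$ rests on an equidistribution theorem of Bonatti and G\'omez-Mont \cite{BG}. The method of harmonic currents was extended to higher rank by Daniel and Deroin \cite{DaD} over a compact base, and by Yu and Zhang \cite{YZ} over punctured surfaces.

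The approach closest to ours is that of Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ}, who bound Lyapunov exponents from below by applying Green's formula on large discs. Costantini \cite{Cos} kept track of the zeros in their computation. He obtained an inequality involving a Ces\`aro average of the counting function, and proved that it is an equality for irreducible bundles over a compact curve. Lemma \ref{l:jensen} below is a smoothed form of this computation. The connection of $\delta$ with Nevanlinna theory is already noted in \cite{DD}, and the use of subharmonicity is in the spirit of the proof of the Thouless formula by Craig and Simon \cite{CS}.

Our proof runs as follows. The fibers of $\dev$ are the zero sets of the solutions $u$ of a linear equation $u''+qu=0$. Parabolicity makes $q$ bounded for the hyperbolic metric, so the solutions, normalized at any point of $\dd$, form a compact family. Hence the logarithm of the hyperbolic modulus of $u$, once smoothed, agrees with the logarithm of a norm of $u$ up to an error which is bounded, even in the cusps. Its growth rate is therefore the Lyapunov exponent, while its Laplacian is $\frac12$ plus $2\pi$ times the local density of zeros. This gives the formula (Sections \ref{s:schwarz} and \ref{s:lyap}). A short argument based on Fatou's theorem shows that every solution grows at the top rate, so we need neither a positivity theorem for the exponent nor the fact that $\hol$ is non elementary.

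Section \ref{s:degree} establishes the limit \eqref{eq:delta}. It borrows two ideas: attraction to the unstable Oseledets direction, as in \cite{BG,BGV}, and Margulis' method of counting by mixing \cite{margulis,EM}.

\subsection{Notation and classical tools}\label{ss:tools}
The metric on $\dd$ is $2\abs{dx}/(1-\abs x^2)$, and $d$ denotes its distance. Let $G=\mathrm{SU}(1,1)$ and let $\Gamma\subset G$ be the preimage of the deck group. Then $T^1X=\Gamma\backslash G$, the Liouville probability measure $\mu$ is induced by the Haar measure, and the geodesic flow is right multiplication by
\[
a_t=\begin{pmatrix}\cosh (t/2)&\sinh (t/2)\\ \sinh (t/2)&\cosh (t/2)\end{pmatrix}.
\]
For $g\in G$, the curve $c_g(t)=ga_t(0)$ is the unit speed geodesic from $g(0)$ to $g(1)\in\partial\dd$. Apart from textbook analysis and probability, we use two theorems.

\smallskip

{\em Mixing} \cite{hedlund,EM}. For $\varphi,\psi\in L^2(\mu)$, the integral $\int\varphi(g)\psi(ga_t)\,d\mu(g)$ tends to $\int\varphi\,d\mu\int\psi\,d\mu$ as $t\to\infty$. In particular the geodesic flow is ergodic.

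\smallskip

{\em Oseledets' theorem} \cite{oseledets}. Let $A_t$ be a measurable $\mathrm{SL}(2,\cc)$-valued cocycle over an ergodic flow on a probability space, with $\log\norm{A_t}\leq C\abs t$. There is $\la\geq0$ such that, on an invariant set of full measure, $\frac1t\log\abs{A_tv}$ tends to $\la$ or to $-\la$ as $t\to+\infty$ for every $v\neq0$. If $\la>0$, there is a measurable invariant splitting into lines $\cc^2=F^+\oplus F^-$, and the limit is $-\la$ exactly when $v\in F^-$.

\section{The Schwarzian equation}\label{s:schwarz}

In this section we attach to $\sigma$ a plane $V$ of holomorphic functions, with a norm $\norm{\cdot}_x$ for each $x\in\dd$, and we relate these norms to the zeros of the functions.

\subsection{Solutions and holonomy}
The group $G$ acts on the right on holomorphic functions on $\dd$ by
\[
(w\cdot g)(x)=(\bar\beta x+\bar\alpha)\,w(g(x))=g'(x)^{-1/2}\,w(g(x)),\qquad g=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix}.
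\]
Let $q$ be half the Schwarzian derivative of $\dev$. Classically, $f_2=(\dev')^{-1/2}$ and $f_1=\dev\cdot f_2$ are holomorphic on $\dd$ and form a basis of the space $V$ of solutions of
\[
u''+qu=0.
\]
Since $\dev=f_1/f_2$, each fiber of $\dev$ is the zero set of a nonzero element of $V$, and these zeros are simple.

The same construction applied to $\dev\circ g$ shows that $V\cdot g$ is the space of solutions of $w''+q_gw=0$, where $q_g=(g')^2\,q\circ g$. For $\gamma\in\Gamma$, the equivariance of $\dev$ gives $q_\gamma=q$ and
\begin{equation}\label{eq:equiv}
\begin{pmatrix}f_1\cdot\gamma\\ f_2\cdot\gamma\end{pmatrix}=\pm\hol(\gamma)\begin{pmatrix}f_1\\ f_2\end{pmatrix}.
\end{equation}
In particular $q_g$ depends only on $\Gamma g$, and $Q(g)=q_g(0)$ is a continuous function on $T^1X$.

\begin{lem}\label{l:bounded}
The function $Q$ is bounded.
\end{lem}

\begin{proof}
It is enough to look at a cusp. Uniformize $X$ by $\hh$ so that $\eta=e^{2i\pi\tau}$ is a coordinate at the puncture. By parabolicity, up to a M\"obius transformation of the target,
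\[
\dev=\frac1{2i\pi}\log\zeta=\tau+h(e^{2i\pi\tau})\qquad\text{for large }\Im\tau,
\]
where $h=\frac1{2i\pi}\log(\zeta/\eta)$ is holomorphic at $\eta=0$. The Schwarzian derivative $S$ of this function of $\tau$ is $O(e^{-2\pi\Im\tau})$. So $\abs Q=2(\Im\tau)^2\abs S$ tends to $0$ in the cusp.
\end{proof}

\subsection{A family of norms}
Let $J(w)=(w(0),w'(0))\in\cc^2$. For $u\in V$ and $x\in\dd$ we put
\[
\norm u_x=\abs{J(u\cdot g)},\qquad\text{where }g\in G\text{ and }g(0)=x.
\]
Another choice of $g$ multiplies each coordinate of $J(u\cdot g)$ by a number of modulus one, so this is a well-defined norm on $V$. As $\norm{u}_{\gamma(0)}=\norm{u\cdot\gamma}_0$, we get from \eqref{eq:equiv} that
\begin{equation}\label{eq:hol}
\log\norm{\hol(\gamma)}=\max_{i=1,2}\log\norm{f_i}_{\gamma(0)}+O(1)\qquad(\gamma\in\Gamma).
\end{equation}

The derivative of $w\cdot a_t$ at $t=0$ is $\frac12\big(xw+(1-x^2)w'\big)$, and the image of this function under $J$ is $\frac12\big(w'(0),w(0)+w''(0)\big)$. Taking $w=u\cdot ga_t$, for which $w''(0)=-Q(ga_t)w(0)$, we find
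\[
\frac d{dt}J(u\cdot ga_t)=\frac12\begin{pmatrix}0&1\\ 1-Q(ga_t)&0\end{pmatrix}J(u\cdot ga_t).
\]
The matrix is traceless, and bounded by Lemma \ref{l:bounded}. The fundamental solution $A_t(g)$ of this system is thus an $\mathrm{SL}(2,\cc)$-valued cocycle over the geodesic flow on $T^1X$, with
\begin{equation}\label{eq:cocycle}
J(u\cdot ga_t)=A_t(g)J(u\cdot g),\qquad \log\norm{A_t(g)}\leq C\abs t.
\end{equation}
Since any two points lie on a geodesic, it follows that
\begin{equation}\label{eq:lip}
\norm u_y\leq e^{Cd(x,y)}\norm u_x\qquad(u\in V,\ x,y\in\dd).
\end{equation}

\subsection{A smoothed Jensen formula}
Fix $\e>0$ and a smooth kernel $k(x,y)\geq0$ which depends only on $d(x,y)$, vanishes when $d(x,y)\geq\e$, and satisfies $\int k(x,y)\vol(dy)=1$. Let $\mathcal O^*$ be the set of holomorphic functions on $\dd$ which are not identically zero, with the topology of locally uniform convergence. For $w\in\mathcal O^*$ define
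\[
H_w(x)=\int k(x,y)\log\frac{\abs{w(y)}}{\sqrt{1-\abs y^2}}\,\vol(dy),\qquad D(w)=\frac d{dt}\Big|_{t=0}H_w(a_t(0)).
\]
The function $H_w$ is smooth. Multiplying $w$ by $s\in\cc^*$ adds $\log\abs s$ to $H_w$ and leaves $D(w)$ unchanged. From $1-\abs{g(y)}^2=\abs{g'(y)}(1-\abs y^2)$ we get $H_{w\cdot g}=H_w\circ g$, whence
\begin{equation}\label{eq:D}
\frac d{dt}H_w(c_g(t))=D(w\cdot ga_t).
\end{equation}

The next lemma is where the compactness of the family of solutions is used.

\begin{lem}\label{l:compact}~
\begin{enumerate}[\em (i)]
\item $H_u(x)=\log\norm u_x+O(1)$ and $D(u\cdot g)=O(1)$, uniformly in $u\in V\setminus\{0\}$, $x\in\dd$ and $g\in G$.
\item If $u_n,v_n\in V\setminus\{0\}$ and $g_n\in G$ satisfy $\norm{u_n-v_n}_{g_n(0)}=o\big(\norm{v_n}_{g_n(0)}\big)$, then $D(u_n\cdot g_n)-D(v_n\cdot g_n)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $w\mapsto\log\abs w$ is continuous from $\mathcal O^*$ to $L^1_{\rm loc}$. Indeed, by Hurwitz's theorem, a convergent sequence factors locally as a sequence of monic polynomials with convergent roots times a sequence with zero-free limit. Hence $w\mapsto H_w(0)$ and $w\mapsto D(w)$ are continuous on $\mathcal O^*$.

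Let $\mathcal K$ be the closure of the set of functions $w=u\cdot g$, where $u\in V$, $g\in G$ and $\norm u_{g(0)}=1$. By \eqref{eq:lip}, these functions satisfy
\[
\frac{\abs{w(y)}}{\sqrt{1-\abs y^2}}\leq\norm u_{g(y)}\leq e^{Cd(0,y)},
\]
so $\mathcal K$ is compact by Montel's theorem. Moreover $\abs J=1$ on $\mathcal K$, so $\mathcal K\subset\mathcal O^*$. Thus $H_w(0)$ and $D(w)$ are bounded on $\mathcal K$, and (i) follows by homogeneity.

For (ii), normalize $\norm{v_n}_{g_n(0)}=1$. Then $v_n\cdot g_n\in\mathcal K$, while $(u_n-v_n)\cdot g_n$ belongs to $o(1)\,\mathcal K$ and so tends to $0$. From any subsequence we can extract one along which $u_n\cdot g_n$ and $v_n\cdot g_n$ converge to the same element of $\mathcal K$, and we conclude by the continuity of $D$.
\end{proof}

For $u\in V\setminus\{0\}$, let $m_u(x,R)$ be the mean of $H_u$ on the circle $\partial B(x,R)$, and let $N_u(x,R)$ be the number of zeros of $u$ in $B(x,R)$. The smoothed count
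\[
\widetilde N_u(x,R)=\sum_{u(p)=0}\int_{B(x,R)}k(y,p)\vol(dy)
\]
satisfies
\begin{equation}\label{eq:sandwich}
N_u(x,R-\e)\leq\widetilde N_u(x,R)\leq N_u(x,R+\e).
\end{equation}

\begin{lem}\label{l:jensen}
$\displaystyle\partial_Rm_u(x,R)=\tanh(R/2)\Big(\frac12+2\pi\,\frac{\widetilde N_u(x,R)}{\vol(R)}\Big)$.
\end{lem}

\begin{proof}
The hyperbolic Laplacian of $-\frac12\log(1-\abs y^2)$ is $\frac12$, and that of $\log\abs u$ is $2\pi$ times the sum of the Dirac masses at the zeros of $u$. Since $k$ is radial, $\Delta_xk=\Delta_yk$, and therefore
\[
\Delta H_u=\frac12+2\pi\sum_{u(p)=0}k(\cdot,p).
\]
By Green's formula, the integral of this function over $B(x,R)$ is $2\pi\sinh R\cdot\partial_Rm_u(x,R)$. Finally, $\vol(R)=2\pi\sinh R\cdot\tanh(R/2)$.
\end{proof}

\section{The Lyapunov exponent}\label{s:lyap}

Let $\la$ be the exponent of the cocycle $A_t$ given by Oseledets' theorem. It does not depend on $\e$. In this section we show that $\la$ is the growth rate of every nonzero solution, and then that it equals $\chi(\sigma)$.

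\subsection{Growth along geodesics}
All geodesic rays are parameterized by arc length. Two rays with the same endpoint stay at bounded distance from each other. Also, a subset of $\partial\dd$ has Lebesgue measure zero if and only if its preimage under $g\mapsto g(1)$ has Haar measure zero.

\begin{prop}\label{p:growth}
We have $\la\geq\frac12$. For every $u\in V\setminus\{0\}$, almost every $\xi\in\partial\dd$ and every ray $c$ ending at $\xi$,
\[
\lim_{t\to\infty}\frac1t\log\norm u_{c(t)}=\la.
\]
\end{prop}

\begin{proof}
By \eqref{eq:lip}, the existence and the value of the limit depend only on $\xi$. We denote it by $\ell(\xi)$. By \eqref{eq:cocycle} and Oseledets' theorem, $\ell(\xi)$ exists and equals $\pm\la$ for almost every $\xi$.

The endpoint of a ray issued from $x$ in a uniformly chosen direction is distributed according to the Poisson kernel at $x$. So Lemma \ref{l:compact}(i), the bound \eqref{eq:lip} and dominated convergence give
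\begin{equation}\label{eq:poisson}
\lim_{R\to\infty}\frac{m_u(x,R)}R=P\ell(x),
\end{equation}
where $P\ell$ is the Poisson integral of $\ell$. By Lemma \ref{l:jensen} the left-hand side is at least $\frac12$, for every $x\in\dd$. By Fatou's theorem, $\ell$ is almost everywhere the radial limit of $P\ell$, so $\ell\geq\frac12$ almost everywhere. This excludes the value $-\la$ and proves both assertions.
\end{proof}

\subsection{Brownian paths}
The passage from geodesics to Brownian motion relies on the well-known fact that a Brownian path follows a ray up to a sublinear error (see e.g.\ \cite{ancona}, and compare \cite{DD0}). We include the argument.

\begin{prop}\label{p:brown}
Almost surely, the limit \eqref{eq:chi} exists and equals $\la$.
\end{prop}

\begin{proof}
{\em Step 1. Following a ray.} Lift $\omega$ to the universal cover, and identify $(\dd,0)$ with $(\hh,i)$ for this step. In terms of two independent standard real Brownian motions $W$ and $W^*$, we can write
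\[
\omega(t)=W^*(s_t)+iy_t,\qquad y_t=e^{\sqrt2\,W(t)-t},\qquad s_t=2\int_0^ty_r^2\,dr.
\]
Almost surely $y_t=e^{-t+o(t)}$, so $s_\infty$ is finite and $s_\infty-s_t=e^{-2t+o(t)}$. Put $\xi=W^*(s_\infty)$. Its law is a mixture of nondegenerate Gaussians, hence is absolutely continuous. Since $W^*$ is locally H\"older of every exponent less than $\frac12$, we have $\abs{W^*(s_t)-\xi}\leq e^{-t+o(t)}$. For the ray $c(t)=\xi+ie^{-t}$ this gives
\[
\cosh d(\omega(t),c(t))=1+\frac{\abs{\omega(t)-c(t)}^2}{2y_te^{-t}}\leq e^{o(t)},
\]
that is, $d(\omega(t),c(t))=o(t)$.

\medskip

{\em Step 2. Closing the loop.} The function $\rho(x)=d(x,\Gamma(0))$ is $1$-Lipschitz. It is integrable on $X$, because in a cusp it equals $\log\Im\tau+O(1)$ and the area density is $(\Im\tau)^{-2}$. By Birkhoff's theorem, $\rho(c_g(t))=o(t)$ for almost every $g$. This property depends only on the endpoint of the ray, so almost surely $\rho(c(t))=o(t)$.

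The lift of $\widetilde\omega_t$ starting at $0$ ends at a point $\gamma_t(0)$, $\gamma_t\in\Gamma$, with $d(\omega(t),\gamma_t(0))=\rho(\omega(t))$. Hence
\[
d(\gamma_t(0),c(t))\leq\rho(c(t))+2d(\omega(t),c(t))=o(t).
\]
By \eqref{eq:hol}, \eqref{eq:lip} and Proposition \ref{p:growth} applied to $f_1$ and $f_2$, almost surely
\[
\log\norm{\hol(\gamma_t)}=\max_{i=1,2}\log\norm{f_i}_{c(t)}+o(t)=\la t+o(t).
\]
The holonomy of $\widetilde\omega_t$ is $\hol(\gamma_t)$ or its inverse, according to conventions, and these two matrices have comparable norms.
\end{proof}

\begin{rmk}
If the existence of the limit \eqref{eq:delta} is granted, the proof is already finished. Indeed $m_u(x,R)/R\to\la=\chi(\sigma)$ by \eqref{eq:poisson}. On the other hand, Lemma \ref{l:jensen} and \eqref{eq:sandwich} place this limit between $\frac12+2\pi e^{-\e}\delta(\sigma)$ and $\frac12+2\pi e^{\e}\delta(\sigma)$, and $\e$ is arbitrary.
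\end{rmk}

\section{The degree: proof of Theorem \ref{theo:main}}\label{s:degree}

To obtain the limit \eqref{eq:delta}, we need the derivative $\partial_Rm_u$ to converge, and not only the ratio $m_u/R$. We prove this after averaging over the center, which is enough for counting.

\subsection{Large circles}
Since $\la>0$, Oseledets' theorem provides lines $F^\pm(\Gamma g)\subset\cc^2$. For almost every $g\in G$, pulling them back by $u\mapsto J(u\cdot g)$ gives a splitting $V=E_g^+\oplus E_g^-$. By \eqref{eq:cocycle}, $E^\pm_{ga_t}=E^\pm_g$, and $\norm u_{c_g(t)}=e^{\pm\la t+o(t)}$ for nonzero $u\in E_g^\pm$. Set
\[
\Psi(g)=D(u\cdot g),\qquad\text{where }u\in E_g^+\setminus\{0\}.
\]
Here $u\cdot g$ is a solution of $w''+q_gw=0$ with $J(w)\in F^+(\Gamma g)$, so $\Psi$ is a measurable function of $\Gamma g\in T^1X$. By Lemma \ref{l:compact}(i) and \eqref{eq:D}, it is bounded and
\[
\int_0^T\Psi(ga_t)\,dt=H_u(c_g(T))-H_u(c_g(0))=\la T+o(T).
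\]
Birkhoff's theorem then shows that $\int\Psi\,d\mu=\la$.

\begin{prop}\label{p:circles}
Let $B\subset\dd$ be a ball. If $u_n\to u\neq0$ in $V$ and $R_n\to\infty$, then
\[
\frac1{\vol(B)}\int_B\partial_Rm_{u_n}(y,R_n)\vol(dy)\longrightarrow\la.
\]
\end{prop}

\begin{proof}
Let $\nu$ be the normalized restriction of the Haar measure to the relatively compact set $\{g\in G:\ g(0)\in B\}$. By \eqref{eq:D}, the left-hand side equals $\int D(u_n\cdot ga_{R_n})\,d\nu(g)$.

By Proposition \ref{p:growth}, $u\notin E_g^-$ for almost every $g$. Fix such a $g$, and write $u_n=u_n^++u_n^-$ with $u_n^\pm\in E_g^\pm$. Then $u_n^+$ has a nonzero limit and $u_n^-$ is bounded, so
\[
\frac{\norm{u_n-u_n^+}_{c_g(R_n)}}{\norm{u_n^+}_{c_g(R_n)}}\leq e^{-2\la R_n+o(R_n)}\longrightarrow0.
\]
Lemma \ref{l:compact}(ii) gives $D(u_n\cdot ga_{R_n})-\Psi(ga_{R_n})\to0$. Both terms are uniformly bounded, so the difference also tends to $0$ in $L^1(\nu)$.

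Finally, the image of $\nu$ in $T^1X$ has a bounded density with respect to $\mu$. By mixing, $\int\Psi(ga_{R_n})\,d\nu(g)\to\int\Psi\,d\mu=\la$.
\end{proof}

\subsection{Counting the zeros}
Put $\delta_0=\frac1{2\pi}\big(\la-\frac12\big)$, and let $(x_n)$, $(R_n)$, $(z_n)$ be as in \eqref{eq:delta}. Replacing $(x_n,z_n)$ by $(\gamma_n(x_n),\hol(\gamma_n)z_n)$ with $\gamma_n\in\Gamma$ does not change the count, so we may assume that $(x_n)$ is relatively compact in $\dd$. Choose $u_n\in V$ with $\norm{u_n}_0=1$ whose zero set is $\dev^{-1}(z_n)$. We will show that
\begin{equation}\label{eq:goal}
\frac{N_{u_n}(x_n,R_n)}{\vol(R_n)}\longrightarrow\delta_0.
\end{equation}
By compactness, it suffices to do so when $x_n\to x\in\dd$ and $u_n\to u\neq0$.

Let $B=B(x,\e)$. For large $n$ and all $y\in B$ we have $d(x_n,y)<2\e$, so by \eqref{eq:sandwich}
\[
\widetilde N_{u_n}(y,R_n-3\e)\leq N_{u_n}(x_n,R_n)\leq\widetilde N_{u_n}(y,R_n+3\e).
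\]
By Lemma \ref{l:jensen} and Proposition \ref{p:circles}, the mean over $y\in B$ of $\widetilde N_{u_n}(y,R_n\pm3\e)/\vol(R_n\pm3\e)$ tends to $\delta_0$. As $\vol(R_n\pm3\e)\sim e^{\pm3\e}\vol(R_n)$, every limit point of the ratio in \eqref{eq:goal} lies in $[e^{-3\e}\delta_0,e^{3\e}\delta_0]$. Neither this ratio nor $\delta_0$ depends on $\e$, so \eqref{eq:goal} follows.

Thus the limit \eqref{eq:delta} exists and equals $\delta_0$. Another developing map gives the same value, since it amounts to another choice of $(z_n)$. Together with Proposition \ref{p:brown}, this yields
\[
\chi(\sigma)=\la=\frac12+2\pi\delta(\sigma).
\]
The second equality of Theorem \ref{theo:main} follows from the Gauss--Bonnet formula $\vol(X)=2\pi\abs{\eu(X)}$. \qed

\end{document}
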